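\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}

\title{The charge states of the isotensor pentaquark}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
The ratio $\Theta^+/\Theta^{++}=2/3$ obtained by Page~\cite{page} for
photoproduction of an isotensor pentaquark with a single antikaon is
extended to arbitrary final states. Necessary and sufficient conditions are
derived for the yields of the charge states of any multiplet to be compatible
with isospin. Apart from known sum rules, they reduce on the nucleon to a
positivity condition on one cubic polynomial, and on the deuteron to one
triangle inequality. It follows that $\Theta^{++}$ and $\Theta^{+++}$ together
have at least $1/9$ of the $\Theta^+$ yield on the proton and $1/5$ on the
deuteron. Both numbers are optimal. The $\Theta^{++}$ alone can be absent, and
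all charge distributions with this property are found for both targets. In
$\gamma p\to\Theta K^-\pi$ its absence forces a $\Theta^{+++}$ signal six times
that of $\Theta^+$. On the deuteron its yield is at least half that of
$\Theta^+$ unless the isoscalar current supplies more than 14\% of the
production.
\end{abstract}

\maketitle

\section{The $\Theta^{++}$ test of an isotensor is incomplete}

An isotensor $\Theta^+(1540)$ would belong to a quintet whose outer members
$\Theta^-$ and $\Theta^{+++}$ decay weakly~\cite{cpr}. The hypothesis has been
tested by looking for $\Theta^{++}\to pK^+$, on the strength of the
relation~\cite{page}
\begin{equation}\label{two}
\sigma(\gamma p\to\Theta^+\bar K^0)
=\tfrac23\,\sigma(\gamma p\to\Theta^{++}K^-) .
\end{equation}
CLAS has limited the second cross-section to $0.15$ nb~\cite{claspp}. It noted
that this does not cover production with an extra pion, where a $\Theta^+$
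signal had been reported~\cite{claspi}. HERMES excluded an isotensor from the
absence of a $pK^+$ peak in inclusive production on the deuteron, but gave the
argument only for the two-body final state~\cite{hermes}. The $\Theta^+$ is now
generally held not to exist~\cite{mart}, although searches
continue~\cite{leps}. Its existence is not addressed here. The question
answered is which sets of yields isospin permits when the mechanism and the
other final particles are arbitrary.

The isospin \emph{equalities} among inclusive cross-sections are
known~\cite{peshkin,lp,mac,rs}. Inequalities were given in
Refs.~\cite{lp,lsp}, but Rotelli and Suttorp pointed out that those of the
Lipkin--Peshkin type are incomplete and need not be optimal~\cite{rs}. The
conditions below are complete. To my knowledge, neither their explicit form nor
the resulting isotensor bounds have been given before.

\section{All allowed yields can be listed}

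Consider $i\to\Theta X$, where $\Theta$ is a multiplet of isospin $j$ and $X$
is any system of hadrons. Let $\sigma_m$ be the yield of the member with
$I_z=m$. For $j=2$ the values $m=-2,\dots,2$ label
$\Theta^-,\Theta^0,\Theta^+,\Theta^{++},\Theta^{+++}$. The yields may be
differential or integrated, and $X$ may be selected in any way that does not
distinguish members of an isospin multiplet. A set of yields is called
\emph{allowed} if it results from some isospin-conserving amplitudes.

Let the initial state have $I_z=M$ and contain the isospins $M,M+1,\dots,I_0$.
It is enough to take $M\ge0$, since negative $M$ follows by $m\to-m$. A real or
virtual photon, treated in lowest order, couples to a current with only
isoscalar and isovector parts.\footnote{Ref.~\cite{page} also admitted an
isotensor part from four-quark Fock states of the photon. These states are
generated from the quark current by the strong interaction, so that such a part
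vanishes in the isospin limit.} On a target with $I=I_z=t$ it therefore gives
$M=t$ and $I_0=t+1$. Isospin does not relate the amplitudes with $I=t$ and
$I=t+1$.

For integer $k>0$ define
\[
u_k(y)=y(y-1)\cdots(y-k+1),\qquad u_0(y)=1,\qquad
u_{-k}(y)=(y+1)\cdots(y+k),
\]
and for $\delta=-I_0,-I_0+1,\dots,I_0$ put
\begin{equation}\label{w}
w_\delta(x)=u_{M-\delta}(j+x)\;u_{-M-\delta}(j-x),\qquad
n_\delta=I_0-\max(M,|\delta|) .
\end{equation}
\emph{The yields are allowed if and only if}
\begin{equation}\label{main}
\sigma_m=\sum_{\delta=-I_0}^{I_0}w_\delta(m)\,Q_\delta(m),
\qquad m=-j,\dots,j,
\end{equation}
\emph{where each $Q_\delta$ is a polynomial of degree at most $2n_\delta$ that
is non-negative on the whole real line. The term $\delta$ is the contribution
of recoil systems $X$ of isospin $J=j+\delta$.}

To prove this, let $\hat a_m$ remove a $\Theta$ with $I_z=m$ from the final
state, and form
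\[
\Phi=\sum_m|j,m\rangle\otimes\hat a_m T|i\rangle .
\]
The squared norm of the term $m$ is $\sigma_m$. The construction commutes with
isospin rotations, so $\Phi$ has $I_z=M$ and $I\le I_0$. Isospin imposes nothing
else on it. Decompose the recoil states into multiplets of isospin $J$, with a
label $\nu$ for all other variables, including momenta and spins. Different
$(J,\nu)$ do not interfere in $\sigma_m$.

For one multiplet the available states are
$|m\rangle=|j,m\rangle|J,M-m\rangle$, with $|m|\le j$ and $|M-m|\le J$. Let $N$
be their number. They span one state of each total isospin from
$I_{\min}=\max(M,|\delta|)$ to $j+J$, so only $|\delta|\le I_0$ can contribute.
Write the state of lowest isospin as $\sum_m c_m|m\rangle$. Its Clebsch--Gordan
coefficients have the standard closed forms~\cite{edmonds}
\[
c_m^2\propto
\begin{cases}
\dfrac{(j+m)!\,(J+M-m)!}{(j-m)!\,(J-M+m)!} & I_{\min}=M,\\[2.2ex]
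\dfrac{(J+M-m)!\,(J-M+m)!}{(j+m)!\,(j-m)!} & I_{\min}=J-j,\\[2.2ex]
\dfrac{(j+m)!\,(j-m)!}{(J+M-m)!\,(J-M+m)!} & I_{\min}=j-J .
\end{cases}
\]
Since $J-M+m=(j+m)-(M-\delta)$ and $J+M-m=(j-m)+(M+\delta)$, each expression
equals $w_\delta(m)$. Normalize so that $c_m^2=w_\delta(m)$. None of the $N$
coefficients vanishes. For the remaining $m$ with $|m|\le j$, one has
$j+m<M-\delta$ or $j-m<-M-\delta$, and then $w_\delta(m)=0$. In particular,
terms with $J<0$ drop out of Eq.~\ref{main} by themselves.

Multiplying the coefficients by $m$ is the action of the $z$ component of the
isospin of $\Theta$. This is an isovector operator and changes the total
isospin by at most one unit. Hence
\begin{equation}\label{amp}
\sum_m c_m\,q(m)\,|m\rangle
\end{equation}
has $I\le I_0$ for every complex polynomial $q$ of degree at most
$n_\delta=I_0-I_{\min}$. Because no $c_m$ vanishes, these vectors form a space
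of dimension $\min(n_\delta+1,N)$. This is also the number of states with
$I\le I_0$, so Eq.~\ref{amp} is the most general amplitude. Squaring and
summing gives Eq.~\ref{main}, with $Q_\delta(x)=\sum_\nu|q_{\delta\nu}(x)|^2$.

Conversely, a non-negative real polynomial of degree at most $2n_\delta$ has
its roots in conjugate or equal pairs. Taking one root from each pair writes it
as $|q(x)|^2$ with $\deg q\le n_\delta$. Every set of yields of the form
\ref{main} is therefore produced by amplitudes of the form \ref{amp}, which
completes the proof.\footnote{A representation of similar shape, with falling
factorials multiplying squares, is known for polynomials in the number operator
of an oscillator~\cite{fs}.}

The degree of $w_\delta$ is $2I_{\min}$, so $\sigma_m$ is a polynomial in $m$
of degree at most $2I_0$. This recovers the known
equalities~\cite{peshkin,lp,rs}. The further content of Eq.~\ref{main} is that
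the $Q_\delta$ must be non-negative \emph{between} the physical charges.

\section{One cubic decides photoproduction on the nucleon}

For $j=2$ and a proton target, Eq.~\ref{main} says that $\sigma_m=P(m)$, with
\begin{equation}\label{cubic}
P(x)=\alpha E(x)+(2+x)Q_-(x)+(3-x)Q_+(x)+\beta(3+x)(3-x)(4-x) .
\end{equation}
Here $E(x)=(2+x)(1+x)(2-x)$, the constants $\alpha,\beta$ are non-negative, and
$Q_\pm$ are non-negative quadratics. The four terms come from
$J=\frac12,\frac32,\frac52,\frac72$. Equation~\ref{two} is the special case in
which only the first is present, since $E(0)/E(1)=2/3$.

The unknowns can be eliminated. \emph{Five non-negative yields are allowed on
the proton if and only if}
\begin{equation}\label{sum}
\sigma_{2}-4\sigma_{1}+6\sigma_0-4\sigma_{-1}+\sigma_{-2}=0 ,
\end{equation}
\emph{so that they lie on a unique polynomial $P$ of degree at most three, and}
\begin{equation}\label{crit}
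P(x)\;\ge\;\frac{\max\{0,-P(3)\}}{20}\,E(x)
\qquad\mbox{\emph{for all real }} x\in[-1,2] .
\end{equation}
The number $P(3)$ equals $4\sigma_2-6\sigma_1+4\sigma_0-\sigma_{-1}$.

For necessity, note that the last three terms of Eq.~\ref{cubic} are
non-negative on $[-2,3]$, so that $P\ge\alpha E$ there. At $x=3$, where
$E=-20$, this gives $\alpha\ge-P(3)/20$. Since $\alpha\geq 0$ and $E\ge0$ on
$[-1,2]$, Eq.~\ref{crit} follows.

For sufficiency, define $\alpha$ as the infimum of $P/E$ over $-1<x<2$, and put
$D=P-\alpha E$. By Eq.~\ref{crit}, $\alpha\ge0$ and $D(3)=P(3)+20\alpha\ge0$.
Also $D(-2)=\sigma_{-2}\ge0$. The polynomial $D$ is non-negative on $[-1,2]$,
and $D/E$ tends to zero at some point $x_0$ of this closed interval. If $x_0$
is interior, $D$ vanishes there without changing sign. If it is an endpoint,
$E$ has a simple zero there and $D$ vanishes faster. In either case
$D=(x-x_0)^2\ell(x)$, where $\ell$ has degree at most one and is non-negative
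at $-2$ and at $3$. Therefore
\begin{equation}\label{normal}
\sigma_m=\alpha E(m)+(m-x_0)^2\left[\lambda(2+m)+\mu(3-m)\right],
\end{equation}
with $\alpha,\lambda,\mu\ge0$ and $-1\le x_0\le2$. This is of the form
\ref{cubic}, as required.

Equation~\ref{normal} parametrizes the whole allowed region. The region is
smaller than the sum rule suggests. For example, the yields
$(\sigma_{-2},\dots,\sigma_2)=(6,2,0,0,2)$ obey Eq.~\ref{sum}, but they are
forbidden because $P=x(x-1)$ is negative at $x=\frac12$.

The neutron follows by $m\to-m$. The same proof applies to every
$j\ge\frac32$, and so to the $\Delta$ and $\Xi^{--}$ quartets. One takes
$E=w_{-3/2}$ and replaces $[-1,2]$, $P(3)$ and $20$ in Eq.~\ref{crit} by
$[1-j,j]$, $P(j+1)$ and $2j(2j+1)$.

\section{The $\Theta^+$ requires a multiply charged partner}

\emph{For photoproduction of an isotensor on any target with $I=I_z=t$, and
for any recoil system,}
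\begin{equation}\label{bound}
\sqrt{\sigma_0}\;\le\;2\sqrt{(t+1)\,\sigma_1}+\sqrt{(t+1)(2t+1)\,\sigma_2} .
\end{equation}
\emph{Equality is allowed for every value of $\sigma_1/\sigma_2$.}

By the triangle inequality it is enough to prove this for each $\delta$, and
only terms with $w_\delta(0)\neq0$, for which $J\ge t$, need be considered.

For $|\delta|\le t$ the amplitudes $q_{\delta\nu}$ are linear. Regarded as a
vector in $\nu$, they obey $q(0)=2q(1)-q(2)$. With
$\sigma_m=w_\delta(m)\|q(m)\|^2$ this gives
\[
\sqrt{\sigma_0}\le2\sqrt{\frac{w_\delta(0)}{w_\delta(1)}\,\sigma_1}
+\sqrt{\frac{w_\delta(0)}{w_\delta(2)}\,\sigma_2} .
\]
Here $\max(t,2-t)\le J\le t+2$, so the three weights are positive, and
\[
\frac{w_\delta(0)}{w_\delta(1)}=\frac{(J+t)(J-t+1)}{6}\le t+1,\qquad
\frac{w_\delta(1)}{w_\delta(2)}=\frac{(J+t-1)(J-t+2)}{4}\le 2t+1 .
\]
Both maxima are reached at $J=t+2$.

For $\delta=\pm(t+1)$ the amplitude $q$ is constant, so
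$\sigma_0/\sigma_1=w_\delta(0)/w_\delta(1)$. This ratio is $3(2t+3)/8$ for the
upper sign. For the lower sign it is $4/3$ at $t=0$ and $2/3$ at $t=\frac12$,
while $w_\delta(0)=0$ for $t\ge1$. All these values are below $4(t+1)$, which
proves Eq.~\ref{bound}. Equality holds for $J=t+2$ and $q(x)=x-x_0$ with
$1\le x_0\le2$. As $x_0$ varies, $\sigma_1/\sigma_2$ takes every value.

The Cauchy--Schwarz inequality turns Eq.~\ref{bound} into the optimal linear
bound
\begin{equation}\label{ninth}
\sigma(\Theta^{++})+\sigma(\Theta^{+++})\;\ge\;
\frac{\sigma(\Theta^+)}{(t+1)(2t+5)} .
\end{equation}
The factor is $1/9$ for the proton and $1/5$ for the deuteron. On targets with
$I_z=-t$ the partners are $\Theta^0$ and $\Theta^-$ instead.

The bound is stable against isospin violation. Suppose that $\Phi$ contains a
violating piece of total squared norm $\sigma'=\sum_m\sigma'_m$, such as the
isotensor photon of Ref.~\cite{page}. Each $\sqrt{\sigma_m}$ then moves by at
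most $\sqrt{\sigma'_m}$. For the proton the right side of Eq.~\ref{bound} is
increased by at most $\sqrt{(1+6+3)\sigma'}=\sqrt{10\,\sigma'}$.

\section{The $\Theta^{++}$ can be absent if a pion is emitted}

Setting $\sigma_1=0$ in Eq.~\ref{normal} forces $\alpha=0$ and, unless all
yields vanish, $x_0=1$. The charge distributions on the proton without a
$\Theta^{++}$ are therefore exactly
\begin{equation}\label{hide}
(\sigma_{-2},\sigma_{-1},\sigma_0,\sigma_1,\sigma_2)
=\lambda\,(0,4,2,0,4)+\mu\,(45,16,3,0,1),\qquad\lambda,\mu\ge0 .
\end{equation}
In all of them the $\Theta^{+++}$ yield is between $1/3$ and $2$ times that of
$\Theta^+$. By Eq.~\ref{cubic} they can only come from $J=\frac32$ and
$J=\frac52$.

$\gamma N\to\Theta\bar K$~\cite{page,claspp}: Here $J=\frac12$, so the
$\Theta^{++}$ cannot be avoided on the proton. The same holds with $\bar K^\ast$
in place of $\bar K$. Only the isovector current contributes, and charge
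symmetry then equates $\gamma n\to\Theta^+K^-$ with
$\gamma p\to\Theta^+\bar K^0$. The CLAS limit at 1.54 GeV is at 95\% confidence,
covers photon energies of 1.8--3.8 GeV, and assumes
$Br(\Theta^{++}\to pK^+)=1$. Under the same conditions, Eq.~\ref{two} bounds
both isotensor cross-sections by $0.10$ nb. The direct limits are $0.7$ nb on
the proton~\cite{devita} and about $3$ nb on the neutron~\cite{mck}.

$\gamma p\to\Theta\bar K\pi$~\cite{claspi}: This is the case left open in
Ref.~\cite{claspp}. For $I_z=\frac12$ the condition $I\le\frac32$ is equivalent
to $I_+^2\Phi=0$. The component of this equation along
$\Theta^{+++}K^-\pi^+$ is, with Condon--Shortley phases,
\begin{equation}\label{tri}
\sqrt6\,A(\Theta^+K^-\pi^+)+2\sqrt2\,A(\Theta^{++}K^-\pi^0)
+A(\Theta^{+++}K^-\pi^-)=0 .
\end{equation}
Its two other components can be solved for $A(\Theta^+\bar K^0\pi^0)$ and
$A(\Theta^0\bar K^0\pi^+)$, so there is no further restriction on these three
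amplitudes. In every region of phase space it follows that
\[
\sigma(\Theta^{++}K^-\pi^0)+\sigma(\Theta^{+++}K^-\pi^-)
\ge\tfrac23\,\sigma(\Theta^+K^-\pi^+) .
\]
If there is no $\Theta^{++}$, Eq.~\ref{tri} gives
$\sigma(\Theta^{+++}K^-\pi^-)=6\,\sigma(\Theta^+K^-\pi^+)$.

This situation needs no cancellation between different isospin amplitudes. For
$J=\frac32$ the state with $q(m)=m-1$ is orthogonal to the $I=\frac12$ state,
because $\sum_m(2+m)(m-1)=0$. It is therefore pure $I=\frac32$. The excited
baryon mechanism $\gamma p\to\Delta^\star$ of Ref.~\cite{page} thus gives
\emph{no} $\Theta^{++}$ if the $\Delta^\star$ decays to $\Theta$ and a
$\bar K\pi$ pair of isospin $\frac32$. A null result in $pK^+$ cannot by itself
exclude an isotensor in this reaction, whereas null results in both multiply
charged channels of Eq.~\ref{tri} can.

\section{One triangle decides photoproduction on the deuteron}

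For $t=0$, Eq.~\ref{main} becomes
\begin{equation}\label{deut}
\sigma_m=\|a+b\,m\|^2+\alpha(4-m^2)+\beta(9-m^2),\qquad\alpha,\beta\ge0,
\end{equation}
where $a$ and $b$ are vectors in $\nu$. The terms come from $J=2,1,3$.
\emph{Five non-negative yields are allowed on an isoscalar target if and only
if}
\begin{equation}\label{dcrit}
8\sigma_{\pm1}=3\sigma_{\pm2}+6\sigma_0-\sigma_{\mp2}
\qquad\mbox{\emph{and}}\qquad
\left|\sqrt{\sigma_2}-\sqrt{\sigma_{-2}}\right|\le2\sqrt{\sigma_0} .
\end{equation}
The equalities state that $\sigma_m$ is quadratic in $m$. For the inequality,
write $\beta(9-m^2)=\beta(4-m^2)+5\beta$ and absorb $\sqrt{5\beta}$ as an extra
component of $a$. Then $\sqrt{\sigma_{\pm2}}=\|a\pm2b\|$, and these two lengths
differ by at most $2\|a\|\le2\sqrt{\sigma_0}$. Conversely, yields obeying
Eq.~\ref{dcrit} are reproduced by the real numbers
\[
a=\tfrac12(\sqrt{\sigma_2}-\sqrt{\sigma_{-2}}),\quad
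b=\tfrac14(\sqrt{\sigma_2}+\sqrt{\sigma_{-2}}),\quad
\alpha=\tfrac14(\sigma_0-a^2)\ge0,\quad\beta=0 .
\]

$\gamma d\to\Theta N\bar K$~\cite{mck}: The recoil has $J\le1$, so only the
term $4-m^2$ survives. The recoil against $\Theta^{++}$ is $nK^-$. That against
$\Theta^+$ is $pK^-$ or $n\bar K^0$ with equal weight. Hence
\[
\sigma(\Theta^{++}nK^-)=\tfrac32\,\sigma(\Theta^+pK^-)
\]
at every point of phase space. This includes the pion-exchange diagram of
Ref.~\cite{page} and all rescattering. In particular, the difference between
$K^-n$ and $K^-p$ scattering cannot suppress the $\Theta^{++}$ as suggested in
Ref.~\cite{cpr}.

$\gamma d\to\Theta X$~\cite{hermes}: The $\Theta^{++}$ is absent only if
$\alpha=\beta=0$ and $b=-a$, so that the yields are in the ratio $9:4:1:0:1$. A
bound on $\Theta^{++}$ alone follows once the fraction $\eta$ of the total yield
$\sum_m\sigma_m$ due to the isoscalar current is specified:
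\begin{equation}\label{eta}
\frac{\sigma(\Theta^{++})}{\sigma(\Theta^+)}\;\ge\;
\min\left\{\frac12,\;\left(\sqrt{\frac{1-\eta}{2\eta}}-1\right)^{2}\right\} .
\end{equation}
To see this, note that $a$ in Eq.~\ref{deut} is the $I=0$ amplitude and that
everything else has $I=1$. Summing over $m$, the isoscalar and isovector yields
are $5s^2$ and $10v^2$, where
\[
s=\|a\|,\qquad v^2=\|b\|^2+\alpha+\tfrac72\beta,\qquad
\frac{v^2}{s^2}=\frac{1-\eta}{2\eta} .
\]
For $0\le r\le\frac12$ one has $3-4r\ge1$ and $8-9r\ge\frac72$, so that
\begin{align*}
\sigma_1-r\sigma_0&=\|a+b\|^2-rs^2+(3-4r)\alpha+(8-9r)\beta\\
&\ge s^2-2s\|b\|+v^2-rs^2\;\ge\;(v-s)^2-rs^2 .
\end{align*}
Taking $r$ equal to the right side of Eq.~\ref{eta} proves the bound. It is
attained for $\alpha=\beta=0$ and $b$ antiparallel to $a$ whenever the second
entry is the smaller one, that is, for $|\eta-\frac12|\le\sqrt2/4$.

The $\Theta^{++}$ yield is thus at least half that of $\Theta^+$ for all
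$\eta\le(2-\sqrt2)/4\approx0.146$, and it can vanish only at $\eta=\frac13$. The
inclusive exclusion of an isotensor in Ref.~\cite{hermes} does not follow from
isospin alone. Equation~\ref{eta} shows that an upper bound on the isoscalar
fraction below $\frac13$ is enough to turn a $\Theta^{++}$ limit into a limit on
an isotensor $\Theta^+$.

\end{document}
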